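# A short proof of the structure theorem for Yang–Baxter deformed Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daletskii, Kalyuzhny, Lytvynov and Proskurin described the $n$-particle spaces of the Fock space deformed by a self-adjoint contractive solution of the Yang–Baxter equation. Their proof rests on the kernel theorem of Jørgensen, Proskurin and Samoĭlenko. We prove the description directly, in about a page including the combinatorics, and obtain the kernel theorem as a corollary. The same argument determines exactly when the $n$-particle spaces are complete. We also derive the commutation relations and the multicomponent forms of the results.

## 1. The theorem

Let $T_1,\dots,T_{n-1}$ be self-adjoint contractions on a Hilbert space $K$ of any dimension, satisfying
$$T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|\ge2).$$
Let $s_i=(i,i+1)$, and let $\ell(w)$ be the length of $w\in S_n$, that is, its number of inversions. For a reduced expression $w=s_{i_1}\cdots s_{i_r}$ put $T_w=T_{i_1}\cdots T_{i_r}$. As usual, the braid relations make this independent of the expression. Thus $T_w^*=T_{w^{-1}}$, and $T_{uv}=T_uT_v$ whenever $\ell(uv)=\ell(u)+\ell(v)$. Set
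$$P=\sum_{w\in S_n}T_w .$$

**Theorem 1.**
$$\overline{\operatorname{ran}}\,P=\bigl\{f\in K:\ (1-T_i)f\in\overline{\operatorname{ran}}\,(1-T_i^2)\ \text{ for } i=1,\dots,n-1\bigr\}.$$

In the Fock space setting, $T$ is a self-adjoint contraction on $H^{\otimes2}$ satisfying the Yang–Baxter equation, $K=H^{\otimes n}$, and $T_i$ is $T$ acting on the factors $i,i+1$. We then write $\mathcal P_n$ for $P$. The $n$-particle space is
$$\mathcal F_n(H)=\overline{\operatorname{ran}}\,\mathcal P_n=(\ker\mathcal P_n)^\perp .$$
In this setting Theorem 1 is the main structure theorem of [DKLP], their Theorem 2.2. The other three theorems of that paper (2.8, 3.3 and 3.11) are proved in Sections 4 and 5 below.

### Previous work

Bożejko and Speicher [BS] proved that $P\ge0$, and that $P$ is invertible if all $\|T_i\|<1$. Jørgensen, Proskurin and Samoĭlenko [JPS] proved the kernel formula
$$\ker P=\overline{\textstyle\sum_i\ker(1+T_i)}. \tag{K}$$
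Multicomponent systems with unitary $T$ were treated in [LM], and scalar exchange functions of modulus at most one in [BLW].

Both [BLW] and [DKLP] quote (K), which contains the difficulty. The simplest proof of Theorem 1 that I know in the literature is the proof of (K) in [JPS], followed by the reduction in [DKLP]. It uses the identities (1) and (2) below and an induction over Young subgroups. Writing $U$ for the operator of the longest permutation, it then needs these steps:

1. Prove that $\ker P$ is invariant under $U$.
2. Prove $T_iU=UT_{n-i}$ by a separate induction.
3. Split $\ker P$ into the range and the kernel of $1-U^2$, and treat the two parts separately.
4. Expand $1-U^2$ as a telescoping sum, and show successively that $T_1,T_2,\dots$ are involutions on its kernel.
5. Prove that $\ker P\cap\ker(1-U^2)$ is invariant under every $T_i$, and compare the $n!$ vectors $T_wv$ modulo $\sum_i\ker(1+T_i)$.
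6. Convert (K) into Theorem 1, using a lemma on $\ker(1+T)$ and a three-term orthogonal decomposition.

Steps 1–5 are in [JPS], where the proof is written in finite dimensions and the general case is stated in a remark. Step 6 is in [DKLP].

### What is new

We keep the identities (1) and (2), which come from [BS] and [Sol], and the idea of inducting over Young subgroups. **All six steps above are removed.**

The change is to take the range description itself as the induction hypothesis, and to evaluate a single matrix element of (2). All terms of the sum but one vanish, and the Cauchy–Schwarz inequality shows that the vector being tested is fixed by every $T_i$. The proof uses no invariant subspaces, does not use the positivity of $P$, and is the same in every dimension.

The argument also applies to approximate null vectors. This gives a closed range theorem and a completeness criterion (Section 3), which I have not found in the literature.

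## 2. Proof of Theorem 1

### Two identities

Write a permutation $w$ as the word $w(1)\dots w(n)$. Let $A(w)$ be the set of $i$ such that the letter $i$ stands to the left of $i+1$.

A set $I\subseteq\{1,\dots,n-1\}$ cuts $\{1,\dots,n\}$ into intervals, the *$I$-blocks*: $i$ and $i+1$ lie in the same block exactly when $i\in I$. The group $W_I=\langle s_i:i\in I\rangle$ consists of the permutations preserving each block. Let $w_I$ be the permutation reversing each block. For $J\subseteq I$ put
$$P_I=\sum_{w\in W_I}T_w,\qquad D^I_J=\sum_{w\in W_I,\ J\subseteq A(w)}T_w .$$
Then $P_I$ is self-adjoint, $D_I^I=1$, and
$$P_I=P_JD^I_J, \tag{1}$$
$$\sum_{J\subseteq I}(-1)^{|J|}D^I_J=T_{w_I}. \tag{2}$$

To prove (1), take $w\in W_I$ and sort the letters of each $J$-block within the positions they occupy. This gives the unique factorization $w=uv$ with $u\in W_J$, $v\in W_I$ and $J\subseteq A(v)$. The word $w$ has $\ell(u)$ inversions between letters of the same $J$-block, and $\ell(v)$ between letters of different $J$-blocks. Hence $T_w=T_uT_v$.

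In (2), the coefficient of $T_w$ on the left is $\sum_{J\subseteq A(w)\cap I}(-1)^{|J|}$. This equals $1$ if $A(w)\cap I=\varnothing$, that is, if $w=w_I$. Otherwise it equals $0$.

### The induction

Consider the closed subspace
$$E_I=\{f\in K:\ (1-T_i)f\in\overline{\operatorname{ran}}\,(1-T_i^2)\text{ for all }i\in I\}.$$
We prove $E_I=\overline{\operatorname{ran}}\,P_I$ by induction on $|I|$. For $I=\varnothing$ both sides equal $K$.

By (1), $(1-T_i)P_I=(1-T_i^2)D^I_{\{i\}}$ for $i\in I$, so $\overline{\operatorname{ran}}\,P_I\subseteq E_I$. Since $P_I$ is self-adjoint, it remains to show that a vector $f\in E_I$ with $P_If=0$ is zero.

Let $J\subsetneq I$. By (1), $D^I_Jf\in\ker P_J$. By induction, $f\in E_J=(\ker P_J)^\perp$. Hence $(D^I_Jf,f)=0$, and (2) reduces to
$$(T_{w_I}f,f)=(-1)^{|I|}\|f\|^2 .$$

Let $i\in I$. Since $w_I(i)>w_I(i+1)$, we have $T_{w_I}=T_{w_Is_i}T_i$. Therefore
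$$\|f\|^2=|(T_{w_I}f,f)|\le\|T_if\|\,\|f\| .$$
So $\|T_if\|=\|f\|$, and because $1-T_i^2\ge0$ this gives $(1-T_i^2)f=0$. The vector $(1-T_i)f$ now lies in both $\ker(1-T_i^2)$ and $\overline{\operatorname{ran}}\,(1-T_i^2)$, so it is zero.

Thus $T_if=f$ for all $i\in I$, and $0=P_If=|W_I|\,f$. ∎

**Corollary 2** ([JPS]). *Formula* (K) *holds.*

*Proof.* We have shown that $\overline{\operatorname{ran}}\,P=\bigcap_iE_{\{i\}}=\bigcap_i\overline{\operatorname{ran}}\,(1+T_i)$. Take orthogonal complements. ∎

## 3. Closed range, positivity and completeness

This section repeats the argument with a sequence in place of the vector $f$.

**Proposition 3.** *If every $1+T_i$ has closed range, then so does $P$.*

*Proof.* We show by induction that $P_I$ has closed range, starting from $P_\varnothing=1$. If it does not, there are unit vectors $f_k\in E_I=(\ker P_I)^\perp$ with $P_If_k\to0$.

For $J\subsetneq I$ we have $E_J=\operatorname{ran}P_J$ by induction, so $f_k=P_Jg_k$ with $(g_k)$ bounded. By (1),
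$$(D^I_Jf_k,f_k)=(P_If_k,g_k)\to0 .$$
As before, (2) gives $\|T_if_k\|\to1$, and hence $(1-T_i^2)f_k\to0$, for $i\in I$. The vectors $(1-T_i)f_k$ lie in $\operatorname{ran}(1+T_i)$, where $1+T_i$ is bounded below, so they tend to zero. Therefore $P_If_k-|W_I|f_k\to0$, a contradiction. ∎

**Corollary 4** ([BS]). $P\ge0$.

*Proof.* We use the continuity argument of [BS]. For $0\le t<1$, apply Corollary 2 and Proposition 3 to the operators $tT_i$. The self-adjoint operator $P(t)=\sum_wt^{\ell(w)}T_w$ is injective with closed range, hence invertible. The bottom of its spectrum is continuous in $t$, equals $1$ at $t=0$, and never vanishes. So $P(t)\ge0$. Let $t\to1$. ∎

Consequently $(\mathcal P_n\xi,\eta)$ is an inner product on $\mathcal F_n(H)$.

**Corollary 5.** *All the spaces $\mathcal F_n(H)$ are complete for these inner products if and only if $-1$ is not an accumulation point of the spectrum of $T$.*

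*Proof.* By the open mapping theorem, $\mathcal F_n(H)$ is complete exactly when $\mathcal P_n$ has closed range. For $\mathcal P_2=1+T$ this is the stated condition. Each $T_i$ has the same spectrum as $T$, so Proposition 3 gives the result for all $n$. ∎

Completeness is asserted without this condition in [DKLP, §2.1]. None of their four theorems needs it, and we do not use it below.

## 4. The commutation relations

The computations in this section are essentially those of [BS, DKLP]. They are included so that no step is left to a citation.

Let $H$ have a conjugation $f\mapsto\bar f$. Inner products are linear in the first variable, and $\langle f,g\rangle=(f,\bar g)$ is the associated bilinear form on $H$ and on its tensor powers. Let $\mathbb S$ be the antiunitary involution of $H^{\otimes2}$ with $\mathbb S(f\otimes g)=\bar g\otimes\bar f$, and put $\widehat T=\mathbb ST\mathbb S$. As in [DKLP], assume that there is a bounded operator $\widetilde T$ with
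$$\langle T(f_1\otimes f_2),f_3\otimes f_4\rangle=\langle\widetilde T(f_3\otimes f_1),f_4\otimes f_2\rangle . \tag{3}$$
This assumption is needed only in Theorem 6(a).

Put $\mathcal P_0=\mathcal P_1=1$, and write $[\xi]$ for the orthogonal projection of $\xi\in H^{\otimes n}$ onto $\mathcal F_n(H)$. The operators below act on the algebraic direct sum of the $\mathcal F_n(H)$, with the deformed inner product and vacuum $\Omega$.

For $u\in H^{\otimes k}$ let $L_u\xi=u\otimes\xi$. With $J=\{k+1,\dots,n-1\}$, identity (1) takes the form $\mathcal P_n=(1_{H^{\otimes k}}\otimes\mathcal P_{n-k})D_{n,k}$, where in particular
$$D_{n,1}=R_n:=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1}.$$
Hence $L_u^*\mathcal P_n=\mathcal P_{n-k}L_u^*D_{n,k}$. This identity and its adjoint show that the maps
$$[\xi]\mapsto[L_u\xi]\qquad\text{and}\qquad[\xi]\mapsto[L_u^*D_{n,k}\xi]$$
are well defined and adjoint to each other. The second map is zero in degrees $n<k$. In particular, the creation and annihilation operators $a^+(f)$ and $a^-(f)=a^+(\bar f)^*$ are given by
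$$a^+(f)[\xi]=[f\otimes\xi],\qquad a^-(f)[\xi]=[L_{\bar f}^*R_n\xi].$$

For $u\in H^{\otimes2}$ define an operator $B_u$ on $H$ by $\langle B_uh,h'\rangle=\langle u,h'\otimes h\rangle$. Set
$$a^{++}(u)[\xi]=[u\otimes\xi],\qquad a^{--}(u)=a^{++}(\mathbb Su)^*,\qquad a^{+-}(u)[\xi]=[(B_u\otimes1)R_n\xi],$$
with $a^{+-}(u)\Omega=0$. For $u=f\otimes g$ these are $a^+(f)a^+(g)$, $a^-(f)a^-(g)$ and $a^+(f)a^-(g)$. For fixed $\xi$ they are linear and continuous in $u$. They are therefore well defined and coincide with the operators of [DKLP].

**Theorem 6** ([DKLP, Theorem 2.8]). *Let $f,g\in H$ and $u\in H^{\otimes2}$.*

(a) $a^-(f)a^+(g)=a^{+-}\bigl(\widetilde T(f\otimes g)\bigr)+\langle f,g\rangle$.

(b) *$a^{++}(u)=0$ if and only if $(1+T)u=0$. Likewise, $a^{--}(u)=0$ if and only if $(1+T)\mathbb Su=0$.*

(c) *If $T^2u=u$, then $a^{++}(u)=a^{++}(Tu)$. If $T^2\mathbb Su=\mathbb Su$, then $a^{--}(u)=a^{--}(\widehat Tu)$.*

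*Proof.* (a) The identity is clear on $\Omega$. For $n\ge1$ we have $R_{n+1}=1+T_1(1\otimes R_n)$, so
$$L_{\bar f}^*R_{n+1}L_g=\langle f,g\rangle+(B\otimes1)R_n,$$
where $\langle Bh,h'\rangle=\langle T(g\otimes h),f\otimes h'\rangle$. By (3), $B=B_{\widetilde T(f\otimes g)}$.

(b) If $a^{++}(u)=0$, then $[u]=a^{++}(u)\Omega=0$, that is, $(1+T)u=0$. Conversely, the adjoint of (1) shows that $1+T_1$ is a right factor of $\mathcal P_n$ for $n\ge2$. So $(1+T)u=0$ implies $[u\otimes\xi]=0$ for every $\xi$. Taking adjoints gives the statement about $a^{--}$.

(c) Apply (b) to $u-Tu$ and to $u-\widehat Tu$, noting that $\mathbb S(u-\widehat Tu)=(1-T)\mathbb Su$. ∎

## 5. Multicomponent systems

Let $X=\mathbb R^d$, $V=\mathbb C^m$ and $H=L^2(X\to V)$. Let
$$(Tu)(x,y)=C_{x,y}\,u(y,x),$$
where $C_{x,y}$ is a measurable family of contractions on $V^{\otimes2}$, defined for $x^1\ne y^1$, with $C_{x,y}^*=C_{y,x}$. Assume that $T$ satisfies the Yang–Baxter equation. Non-Abelian anyons are the case where $d=2$ and $C_{x,y}$ is a fixed unitary for $x^1<y^1$.

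For $\mathbf x=(x_1,\dots,x_n)$, let $s_i\mathbf x$ be $\mathbf x$ with $x_i$ and $x_{i+1}$ interchanged. Let $C_i(\mathbf x)$ be $C_{x_i,x_{i+1}}$ acting on the factors $i,i+1$ of $V^{\otimes n}$.

**Theorem 7** ([DKLP, Theorem 3.3]). *A function $f\in H^{\otimes n}$ belongs to $\mathcal F_n(H)$ if and only if, for every $i$ and almost every $\mathbf x$,*
$$f(\mathbf x)-C_i(\mathbf x)f(s_i\mathbf x)\in\operatorname{ran}\bigl(1-C_i(\mathbf x)C_i(\mathbf x)^*\bigr). \tag{4}$$
*For each $i$, if (4) holds at $\mathbf x$, then it holds at $s_i\mathbf x$.*

*Proof.* The left side of (4) is $((1-T_i)f)(\mathbf x)$, and $T_i^2$ is multiplication by $C_iC_i^*$. The powers $T_i^{2k}$ converge strongly to the projection onto $\ker(1-T_i^2)$. By dominated convergence, this projection is multiplication by the pointwise projection onto $\ker(1-C_iC_i^*)$. Hence $g\in\overline{\operatorname{ran}}\,(1-T_i^2)$ exactly when $g(\mathbf x)\in\operatorname{ran}(1-C_i(\mathbf x)C_i(\mathbf x)^*)$ almost everywhere. Now apply Theorem 1.

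For the last assertion put $C=C_i(\mathbf x)$, so that $C_i(s_i\mathbf x)=C^*$, and use
$$p-Cq=(1-CC^*)z\quad\Longrightarrow\quad q-C^*p=(1-C^*C)(q-C^*z).\qquad∎$$

The pointwise commutation relations of [DKLP] are identities between smeared operators. Smearing $a^\varepsilon(x)\otimes a^{\varepsilon'}(y)$ with $u$ means forming $a^{\varepsilon\varepsilon'}(u)$, or $a^\varepsilon(f)a^{\varepsilon'}(g)$ when $u=f\otimes g$. Smearing $M_{x,y}^{\mathsf T}\,a^\varepsilon(y)\otimes a^{\varepsilon'}(x)$ with $u$ means forming $a^{\varepsilon\varepsilon'}(v)$, where $v(x,y)=M_{y,x}u(y,x)$. Smearing $\delta(x-y)\Delta$ with $f\otimes g$ gives $\langle f,g\rangle$.

For an operator $C$ on $V^{\otimes2}$, define $\widetilde C$ and $\widehat C$ as in Section 4, with $V$ in place of $H$.

**Theorem 8** ([DKLP, Theorem 3.11]). *The relations*
$$\begin{aligned}
a^-(x)\otimes a^+(y)&=\widetilde C_{x,y}^{\,\mathsf T}\,a^+(y)\otimes a^-(x)+\delta(x-y)\Delta,\\
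a^+(x)\otimes a^+(y)&=C_{y,x}^{\mathsf T}\,a^+(y)\otimes a^+(x),\\
a^-(x)\otimes a^-(y)&=\widehat C_{x,y}^{\,\mathsf T}\,a^-(y)\otimes a^-(x)
\end{aligned}$$
*hold after smearing with, respectively:*

- *any $f\otimes g$ with $f,g\in H$;*
- *any $u\in H^{\otimes2}$ with $u(x,y)\in\ker(1-C_{x,y}C_{x,y}^*)$ almost everywhere;*
- *any $u\in H^{\otimes2}$ with $(\mathbb Su)(x,y)\in\ker(1-C_{x,y}C_{x,y}^*)$ almost everywhere.*

*Proof.* By the definition of $\widetilde C_{x,y}$, the left side of (3) equals
$$\iint\bigl\langle\widetilde C_{x,y}\bigl(f_3(x)\otimes f_1(y)\bigr),\,f_4(y)\otimes f_2(x)\bigr\rangle\,dx\,dy .$$
Interchanging $x$ and $y$ shows that (3) holds with
$$(\widetilde Tu)(x,y)=\widetilde C_{y,x}u(y,x).$$
This operator is bounded, because $C\mapsto\widetilde C$ is a linear map on a finite-dimensional space.

Next, $(\mathbb Su)(x,y)=\mathbb S\bigl(u(y,x)\bigr)$ gives
$$(\widehat Tu)(x,y)=\widehat C_{y,x}u(y,x).$$
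Finally, $T^2$ is multiplication by $C_{x,y}C_{x,y}^*$. With these formulas, the three relations are parts (a) and (c) of Theorem 6. ∎

## References

Theorem numbers refer to the arXiv versions.

[BLW] M. Bożejko, E. Lytvynov, J. Wysoczański, *Fock representations of $Q$-deformed commutation relations*, J. Math. Phys. 58 (2017), 073501; arXiv:1603.03075.

[BS] M. Bożejko, R. Speicher, *Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces*, Math. Ann. 300 (1994), 97–120; arXiv:funct-an/9408002.

[DKLP] A. Daletskii, A. Kalyuzhny, E. Lytvynov, D. Proskurin, *Fock representations of multicomponent (particularly non-Abelian anyon) commutation relations*, Rev. Math. Phys. 32 (2020), 2030004; arXiv:1904.11211.

[JPS] P. E. T. Jørgensen, D. P. Proskurin, Yu. S. Samoĭlenko, *The kernel of Fock representations of Wick algebras with braided operator of coefficients*, Pacific J. Math. 198 (2001), 109–122; arXiv:math-ph/0001011.

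[LM] A. Liguori, M. Mintchev, *Fock representations of quantum fields with generalized statistics*, Comm. Math. Phys. 169 (1995), 635–652.

[Sol] L. Solomon, *The orders of the finite Chevalley groups*, J. Algebra 3 (1966), 376–393.
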